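# Range of the entanglement of two disjoint blocks in critical XY spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two blocks of $\ell$ spins at distance $r$ in the ground states of the critical Ising and XX chains. Working directly with the reduced density matrix, Jordan–Wigner string included, we prove that their entanglement has a range of order $\ell^2$. The partial transpose has negative eigenvalues up to $r\simeq(2/\pi)\ell^2$, while the state is exactly separable beyond a constant times $\ell^2$. For $\ell\ll r\ll\ell^2$ we bound the negativity above and below by exponentials in $r/\ell$, uniformly in $\ell$. For the corresponding free fermions we find the exact threshold: the negativity vanishes at $r=(4/\pi+o(1))\ell^2$. No replica continuation is used.

## 1. Introduction

Correlations in a critical ground state extend to all distances, and it is natural to ask how far its entanglement extends. Two separated regions are in a mixed state, so the usual tool is the partial transpose, whose negative eigenvalues certify entanglement and define the negativity [1]. In conformal field theory (CFT) the negativity is studied by continuing the integer moments of the partial transpose [2].

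For free fermions the partial transpose is a sum of two Gaussian operators [3]. Disjoint blocks of a spin chain are harder, because the Jordan–Wigner string between them enters the density matrix [4]. Coser, Tonni and Calabrese [5] wrote the partial transpose of the spin state as a sum of four Gaussian operators and obtained its integer moments. They left open how to extract the negativity itself.

Much has since been learned in the continuum. Numerical work had suggested an exponential decay with distance [6], and distillable entanglement is now known to decay faster than any power in CFT [7]. Exact negativities are available for free scalars [8]. Very recently Córdova, Kim and Labbedi [9] obtained the negativity of the Dirac fermion and of the self-dual boson by replica continuation. They list the XX and Ising cases as open.

On the lattice the negativity vanishes identically beyond a finite distance. For the Ising chain this distance was resolved numerically for blocks of up to four spins [10], and its existence was discussed more generally in [11]. Separability at large distance has been proved for gapped ground states and for thermal chains [12]. The ground-state criterion of [12] involves the smallest eigenvalue of a block density matrix, and at criticality it can only give a distance exponential in $\ell$. For lattice scalar fields, Klco and Savage [13] observed numerically a threshold quadratic in the size of the regions. To our knowledge, the growth of the threshold has not been determined for a critical spin chain.

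Here we determine it, up to a constant factor, for the two critical chains of [5], and we bound the negativity from both sides below the threshold. For the fermionic problem of [3,5] we obtain the constant as well.

Sec. 2 defines the model and states the results. Sec. 3 introduces a local noise and a local filter, which are used in Sec. 4 to prove separability. Sec. 5 exhibits negative eigenvalues of the partial transpose. Sec. 6 treats free fermions and Sec. 7 concludes. Two results on polynomials are proved in the appendices.

## 2. The model and the main results

We consider the ground state of the infinite chain

$$H=-\frac12\sum_j\Big(\frac{1+\gamma}2\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}2\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\Big)$$

at the Ising point $\gamma=h=1$ and at the XX point $\gamma=h=0$. The Jordan–Wigner Majorana operators are $(\prod_{m<j}\sigma^z_m)\sigma_j^{x,y}$. After a relabelling and changes of sign, $H$ is proportional to $i\sum_k a_ka_{k+1}$ on $q$ decoupled copies of $\mathbb Z$. For Ising $q=1$. For XX $q=2$, and each spin gives one operator to each copy.

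Wick's theorem holds, different copies are uncorrelated, and within one copy

$$\langle a_ja_k\rangle=\delta_{jk}+\Gamma_{jk}=\frac1\pi\int_0^\pi e^{i(k-j)\theta}d\theta,\qquad \Gamma_{jk}=\frac i\pi\,\frac{1-(-1)^{k-j}}{k-j}\quad(j\ne k).\tag{1}$$

The matrix $\Gamma$ is Hermitian and purely imaginary, and $\Gamma^2=1$. Let $x_{jk}=j\delta_{jk}$ be the position matrix and let $(e_\pm)_j=(\pm1)^j$. In each copy

$$[x,\Gamma]=\frac i\pi\,(e_-e_-^\dagger-e_+e_+^\dagger).\tag{2}$$

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean, operator and trace norms. We set $a(u)=\sum_j u_ja_j$, so that $\|a(u)\|\le\sqrt2|u|$. An even operator $X$ of unit trace is *Gaussian* with correlation matrix $\Gamma'$ if its moments obey Wick's theorem with $\mathrm{Tr}(Xa_ja_k)=\delta_{jk}+\Gamma'_{jk}$. The letters $c,C$ denote positive absolute constants that may change from line to line.

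### 2.1 Quantities of interest

Let $A=A_1\cup A_2$ consist of two blocks of $\ell$ spins, separated by a block $B_1$ of $r$ spins. In each Majorana copy these lengths become

$$n=2\ell/q,\qquad R=2r/q.$$

The logarithmic negativity of the spin state $\rho_A$ is $\mathcal E=\ln\|\rho_A^{T_2}\|_1$. The state is *separable* if it is a mixture of product states, and then $\mathcal E=0$.

Put $P_D=\prod_{j\in D}\sigma_j^z$. Represent the Majorana operators of $A$ on its $2\ell$ qubits, and define $\rho_F$ and $\rho_P$ by

$$\mathrm{Tr}(\rho_FX)=\langle X\rangle,\qquad \mathrm{Tr}(\rho_PX)=\langle P_{B_1}X\rangle$$

for polynomials $X$ in these operators. Then [4,5]

$$\rho_A=[\rho_F]_{\rm even}+[\rho_P]_{\rm odd},\qquad [X]_{\rm even/odd}=\tfrac12(X\pm P_{A_2}XP_{A_2}).\tag{3}$$

The fermionic state $\rho_F$ is Gaussian with correlation matrix $\Gamma_{AA}$. We call its negativity $\mathcal E_F$. It is defined with the ordinary transpose, as in [3,5,9], and not with the partial time reversal of [14].

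For even $R$, the matrix $\Gamma_{B_1B_1}$ is built from square Cauchy matrices, so it is invertible. In this case $\rho_P/\langle P_{B_1}\rangle$ is Gaussian with correlation matrix [4]

$$\Gamma_P=\Gamma_{AA}-\Gamma_{AB_1}\Gamma_{B_1B_1}^{-1}\Gamma_{B_1A}.\tag{4}$$

### 2.2 Results

**Theorem 1 (spins).** *In the critical Ising chain and in the XX chain:*

*(a) $\rho_A$ is separable for $r\ge C\ell^2$.*

*(b) For every $\varepsilon>0$ and all large enough $\ell$, $\mathcal E>0$ for all $r\le(2/\pi-\varepsilon)\ell^2$.*

*(c) $\mathcal E\le Ce^{-cr/\ell}$ for $r\ge C\ell$, and $\mathcal E\ge ce^{-Cr/\ell}$ for $\ell\le r\le c\ell^2$.*

**Theorem 2 (fermions).** *Statements (a) and (c) also hold for $\rho_F$. Moreover, for every $\varepsilon>0$ and all large enough $\ell$,*

$$\mathcal E_F>0\ \text{ for } r\le(4/\pi-\varepsilon)\ell^2,\qquad \mathcal E_F=0\ \text{ for } r\ge(4/\pi+\varepsilon)\ell^2 .$$

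Discarding sites from a block preserves separability and cannot increase the negativity. Every pair of blocks contains, and is contained in, a pair with even $\ell$ and $r$ that differ from the original values by at most two. We therefore assume from now on that $n$ and $R$ are even.

## 3. Local noise and local filtering

### 3.1 Noise

Let $N\ge0$ be a real symmetric matrix on the Majorana modes of a block, the same for both blocks, and put $S=(1+N)^{-1/2}$. Define a map $\mathcal N$ by multiplying each monomial in the eigenmodes of $S$ by the product of their eigenvalues. It sends a Gaussian operator with correlation matrix $\Gamma'$ to the one with $S\Gamma'S$.

The factor of $\mathcal N$ belonging to an eigenmode $b$ with eigenvalue $s$ is

$$X\mapsto\tfrac{1+s}2X+\tfrac{1-s}2UXU^\dagger,\qquad U=bP_{A_1}P_{A_2}.$$

Here $U$ is a product unitary, and it changes the sign of $b$ only. The inverse map is obtained by $s\to1/s$, and its two coefficients have total modulus $1/s$. Product unitaries preserve the trace norm of the partial transpose. Hence

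$$\mathcal N\rho_A\ \text{separable}\quad\Longrightarrow\quad\mathcal E\le\ln\det(1+N)\le\mathrm{Tr}N.\tag{5}$$

For a vector $h$ supported in one block, set $\|h\|_\pm^2=\langle h,(1+N\pm\Gamma)h\rangle$. Let $x_i$ be the centre of $A_i$. The scale $\ell^2$ comes from the following inequality of Markov type, proved in Appendix A.

**Lemma 1.** *For $h$ supported in $A_i$, and for each of the $2q$ vectors $e$ appearing in (2),*

$$\|(x-x_i)h\|_\pm\le K\|h\|_\pm,\qquad|\langle e,h\rangle|^2\le K\|h\|_\pm^2.\tag{6}$$

*This holds with $N=0$ and $K=Cn^2$. For every integer $m\ge1$, it also holds with $K=Cm(n+m)$ and some $N$ with $\mathrm{Tr}N\le4e^{-2m}$.*

### 3.2 Filtering

Let $\Gamma_0$ be the block-diagonal part of $S\Gamma_{AA}S$. Let $\tau$ be the Gaussian product state with this correlation matrix; it has full rank. Define

$$\widehat X=\tau^{-1/2}X\tau^{-1/2},\qquad W=(1-\Gamma_0^2)^{1/2}.$$

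The map $X\mapsto\widehat X$ and its inverse preserve separability. The matrix $W$ is real. We also introduce

$$M=W^{-1}SxS^{-1}W,\qquad E=W^{-1}S[x,\Gamma_{AA}]SW^{-1},\qquad Z=W^{-1}S\Gamma_{A_1A_2}SW^{-1}.$$

For $h=Sf$ we have $\|h\|_\pm^2=\langle f,(1\pm\Gamma_0)f\rangle$. Pass to the dual norms in (6) and add the two signs, using $2W^{-2}=(1+\Gamma_0)^{-1}+(1-\Gamma_0)^{-1}$. On each block this gives $\|M_i-x_i\|\le K$ and $|W^{-1}Se|^2\le K$. By (2), each of the four blocks of $E$ then satisfies $\|E_{ij}\|_1\le2K$.

We have $M_1Z-ZM_2^\dagger=E_{12}$, and the centres are at distance $d=R+n$. Therefore $(d-2K)\|Z\|_1\le2K$, and for $R\ge4K$

$$\|Z\|_1\le4K/R.\tag{7}$$

Let $X^\sharp$ be the image of $X$ under $a_j\to-a_j$. Define the superoperators

$$\mathcal S(u,v)X=a(u)X-X^\sharp a(v),\qquad\Sigma(f,g)=\mathcal S(f-g,f+g).$$

By Wick's theorem, a Gaussian operator with correlation matrix $\Gamma'$ is annihilated by $\Sigma(f,\Gamma'f)$ for every $f$. In particular, $\tau^{-s}a(u)\tau^s=a(t^su)$ with $t=(1+\Gamma_0)/(1-\Gamma_0)$. It follows that filtering turns $\Sigma(f,g)$ into $\mathcal S(u,v)$, where

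$$u=y-\Gamma_0z-z,\qquad v=y-\Gamma_0z+z,\qquad y=Wf,\qquad z=W^{-1}(g-\Gamma_0f).\tag{8}$$

The map $(y,z)\mapsto(u,v)$ and its inverse have norm at most 3.

Finally, let $\|X\|_\otimes$ be the infimum of $\sum_\alpha\|X_\alpha\|\|Y_\alpha\|$ over all decompositions $X=\sum_\alpha X_\alpha Y_\alpha$. Here $X_\alpha$ and $Y_\alpha$ are polynomials of definite parity in the Majorana operators of $A_1$ and $A_2$ respectively. Each term is a tensor product on the qubits, with norm $\|X_\alpha\|\|Y_\alpha\|$. We need three properties of this norm.

- Taking the even or the odd part does not increase it.
- If $u,v$ lie in one block, $\mathcal S(u,v)$ increases $\|\cdot\|_\otimes$ and $\|\cdot\|$ by a factor of at most $2|(u,v)|$.
- If $\Delta$ is Hermitian and $\|\Delta\|_\otimes<1/2$, then $1+\Delta$ is separable.

For the last property, split each factor into Hermitian and anti-Hermitian parts. Then $\Delta$ is a real combination of products $X\otimes Y$ of Hermitian contractions, with total weight less than 1. Now use

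$$2(1+X\otimes Y)=(1+X)\otimes(1+Y)+(1-X)\otimes(1-Y).$$

## 4. Separability of distant spin blocks

**Proposition.** *There is an absolute constant $C_0$ such that, if (6) holds with $K\ge1$ and $R\ge C_0K$, then $\mathcal N\rho_A$ and $\mathcal N\rho_F$ are separable.*

We treat the two terms of (3) in turn. The string term needs two steps, since a small operator norm does not by itself give a small $\|\cdot\|_\otimes$.

### 4.1 The fermionic term

The superoperator $-\frac12\Sigma(0,g)$ is exterior multiplication by $a(g)$. Up to normalisation, a Gaussian operator is the exterior exponential of $-\sum_{j<k}\Gamma'_{jk}a_j\wedge a_k$. With the singular value decomposition $Z=\sum_\mu\zeta_\mu z_\mu z_\mu'^\dagger$, we obtain

$$\mathcal N\rho_F=\exp\Big(-\tfrac14\sum_\mu\zeta_\mu\,\Sigma(0,Wz_\mu)\,\Sigma(0,W\bar z'_\mu)\Big)\tau .$$

By (8), each $\Sigma$ in this formula has norm at most 6 after filtering. Hence (7) gives

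$$\|\widehat{\mathcal N\rho_F}-1\|_\otimes\le e^{9\|Z\|_1}-1\le CK/R.\tag{9}$$

This proves the Proposition for $\rho_F$.

### 4.2 The string term has small operator norm

Write $G=\widehat{\mathcal N\rho_P}$ and fix a small $\epsilon>0$. We show that $\|G\|\le16\epsilon$ once $R/K$ exceeds a constant depending only on $\epsilon$. The idea is to find an observable that anticommutes with the string and that no operation in $A$ can appreciably disturb.

The Hilbert transform compressed to a half-line is a Mellin multiplier of modulus $|\tanh\pi s|$, so zero belongs to its spectrum. After a dilation, there is thus a real $\varphi\in C_c^\infty(0,1)$ of unit $L^2$ norm whose Hilbert transform has $L^2(0,1)$ norm less than $\epsilon$. Let $\delta>0$ be the distance of its support from $\{0,1\}$.

In one copy, label the sites of $B_1$ by $k=1,\dots,R$, and let $f$ be the unit vector with $f_k\propto\varphi(k/R)$. By (1), $\Gamma f$ is a Riemann sum for the Hilbert transform of $\varphi$. Pairing the sites on the two sides of the singularity shows that the convergence is uniform on $B_1$. So, for large $R$, the part of $\Gamma f$ in $B_1$ has norm at most $\epsilon$.

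Delete this part from the real unit vector $i\Gamma f$ and normalise the rest. The resulting vector $g$ satisfies $|g-i\Gamma f|\le2\epsilon$. Set

$$u=\tfrac12(f+ig),\qquad \mathcal O=1-2a(u)^\dagger a(u)=-ia(f)a(g).$$

Since $f$ lies inside $B_1$ and $g$ outside, $\mathcal O$ is a Hermitian unitary that anticommutes with $P_{B_1}$. Moreover $u$ is within $\epsilon$ of $\frac12(1-\Gamma)f$, so $\langle a(u)^\dagger a(u)\rangle\le2\epsilon^2$.

We realise the noise by the operators $a'(h)=a(Sh)+b(\sqrt{1-S^2}\,h)$, where the $b$ are auxiliary Majorana operators in the maximally mixed state. If $X'$ denotes $X$ with $a$ replaced by $a'$, then

$$\mathrm{Tr}(X\,\mathcal N\rho_F)=\langle X'\rangle,\qquad\mathrm{Tr}(X\,\mathcal N\rho_P)=\langle P_{B_1}X'\rangle.$$

The joint state is quasi-free, so it has a Fock representation with vacuum $\Omega$ [15]. There, an operator $\psi$ linear in the Majoranas is the sum of the creation operator of $\psi\Omega$ and the annihilation operator of $\psi^\dagger\Omega$. Any unit vector $\Phi=X'\Omega$ lies in the Fock space over $V=\{a'(h)\Omega\}$. Let $\Pi_V$ be the projector on $V$. Since $a(u)^\dagger=a(f)-a(u)$,

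$$|a(u)\Phi|\le2|a(u)\Omega|+|\Pi_Va(f)\Omega|.\tag{10}$$

To bound the last term, note that $\langle a(f)a'(h)\rangle=\langle f,\Gamma Sh\rangle$. For $k$ in the support of $f$ and $h_i$ supported in $A_i$, (1) and (6) give

$$|(\Gamma Sh_i)_k|=\frac1\pi\big|\langle e_+-(-1)^ke_-,(x-k)^{-1}Sh_i\rangle\big|\le\frac{\sqrt K\,\|Sh_i\|_+}{\delta R-K}.$$

On the other hand, $W^2\le2(1+\Gamma_0)$ implies

$$|a'(h)\Omega|^2\ge(1-2\|Z\|)\big(\|Sh_1\|_+^2+\|Sh_2\|_+^2\big).$$

Since $\sum_k|f_k|\le\sqrt R$, we find $|\Pi_Va(f)\Omega|\le C\delta^{-1}\sqrt{K/R}$. This is at most $\epsilon$ for large $R/K$, and then (10) gives $|a(u)\Phi|\le4\epsilon$.

The expectation values of two anticommuting Hermitian unitaries have squares summing to at most one. Therefore

$$|\langle\Phi,P_{B_1}\Phi\rangle|\le\sqrt{1-\langle\Phi,\mathcal O\Phi\rangle^2}\le2|a(u)\Phi|\le8\epsilon.$$

As $X$ is arbitrary and $P_{B_1}$ commutes with $X'$, this says that $\pm\mathcal N\rho_P\le8\epsilon\,\mathcal N\rho_F$. Together with (9), it proves $\|G\|\le16\epsilon$.

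### 4.3 The string term is close to a product

We now show that $\|G\|_\otimes\le C\|G\|$, with $C$ independent of $\epsilon$, $\ell$ and $r$. The argument adapts the principle that a low-rank commutator and separated spectra force fast decay of singular values [16].

Let $J=(1,-\Gamma_{AB_1}\Gamma_{B_1B_1}^{-1})$. On $A\cup B_1$ we have $J\Gamma=(\Gamma_P,0)$, so $[x,\Gamma_P]=J[x,\Gamma]J^\dagger$. By (2), this matrix has rank at most 4.

The pairs $(f,g)$ in $L=\{(f,S\Gamma_PSf)\}$ annihilate $\mathcal N\rho_P$. Consider the map

$$D(f,g)=(S^{-1}xSf,\ SxS^{-1}g).$$

The rank bound shows that $L_0=\{l\in L:Dl\in L\}$ has codimension at most 4 in $L$. In the coordinates (8), $D$ acts on block $i$ as

$$(y,z)\mapsto(M_i^\dagger y,\ M_iz+E_{ii}y).$$

From here on we use the coordinates $(u,v)$ and their Euclidean norm. Then $D=D_1\oplus D_2$ with $\|D_i-x_i\|\le CK$.

Let $Q$ be the orthogonal projector on $L$, and $\Pi_1$ the one on the first block. For large $R/K$, the circle $|\lambda-x_1|=d/2$ separates the spectra of $D_1$ and $D_2$. On this circle $\|(\lambda-D)^{-1}\|\le4/d$.

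The resolvent maps the subspace $(\lambda-D)L_0$ of $L$ into $L$. Hence $(1-Q)(\lambda-D)^{-1}Q$ has rank at most 4. Since $\Pi_1$ is the contour integral of the resolvent, we obtain

$$\|(1-Q)\Pi_1Q\|_1\le\frac d2\cdot4\cdot\frac4d=8,\qquad\|Q_{12}\|_1=\tfrac12\|[\Pi_1,Q]\|_1\le8.\tag{11}$$

Now view operators on $A$ as vectors, with the Hilbert–Schmidt product. For real unit vectors $u,v$, the superoperators $\mathcal S(u,0)$ and $i\mathcal S(0,v)$ are Hermitian Majorana operators on this space. The vector $G$ is annihilated by the half-dimensional space $L$, so it is a pure Gaussian vector.

By the theorem of Botero and Reznik [17], such a vector is, in suitable local modes, a product of local vacua and of pairs $\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$ with $0\le\vartheta\le\pi/4$. Thus

$$G=\prod_\mu\big(\cos\vartheta_\mu+\sin\vartheta_\mu\,\mathcal S_\mu\mathcal S'_\mu\big)\,G_1G_2.$$

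Here $G_i$ is an operator of definite parity on $A_i$, and $\mathcal S_\mu,\mathcal S'_\mu$ are unit Majorana superoperators of the two blocks. Each pair contributes $\sin2\vartheta_\mu$ to $\|Q_{12}\|_1$, so (11) gives $\sum_\mu\vartheta_\mu\le2\pi$.

Each factor of the product is inverted by $\vartheta_\mu\to-\vartheta_\mu$. The factor and its inverse increase either norm by at most $1+4\vartheta_\mu$. Consequently

$$\|G\|_\otimes\le e^{8\pi}\|G_1G_2\|\le e^{16\pi}\|G\|.\tag{12}$$

### 4.4 The upper bounds

Combining (3), (9), Sec. 4.2 and (12), we find

$$\|\widehat{\mathcal N\rho_A}-1\|_\otimes\le CK/R+16e^{16\pi}\epsilon.$$

Choosing first $\epsilon$ and then $C_0$ makes the right side less than $1/2$. This proves the Proposition.

Lemma 1 with $N=0$ now gives Theorem 1(a). For $C\ell\le r\le C\ell^2$, take $m=\lfloor cr/\ell\rfloor$, with $c$ so small that $m\le n$ and $C_0K\le R$. Then (5) gives $\mathcal E\le4e^{-2m}$. For larger $r$ we have $\mathcal E=0$, so the upper bound in Theorem 1(c) follows.

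## 5. Negative eigenvalues of the partial transpose

In each copy, call $\alpha_j$ and $\beta_j$, $j=0,\dots,n-1$, the Majorana operators of $A_1$ and $A_2$, numbered from the gap outwards. From (1),

$$\langle\alpha_j\alpha_k\rangle=\langle\beta_k\beta_j\rangle=2\mathsf T_{jk},\qquad\langle\alpha_j\beta_k\rangle=2i\mathsf H_{jk}.$$

With $p(z)=\sum_j\bar f_jz^j$, the Toeplitz matrix $\mathsf T$ and the Hankel matrix $\mathsf H$ are given by

$$\langle f,\mathsf Tf\rangle=\frac1{2\pi}\int_0^\pi|p(e^{i\theta})|^2d\theta,\qquad\langle f,\mathsf Hf\rangle=\frac1{2\pi}\int_{-1}^1z^R|p(z)|^2dz.\tag{13}$$

Both are positive definite, $\mathsf H$ is real, and $\mathsf T+\overline{\mathsf T}=1$.

### 5.1 The exponential lower bound

We use a witness of Hillery–Zubairy type [18]. For $\mathcal W=X\otimes1-1\otimes\overline Y$,

$$\mathrm{Tr}(\rho_A^{T_2}\mathcal W^\dagger\mathcal W)=\langle X^\dagger X\rangle+\langle Y^\dagger Y\rangle-2\,\mathrm{Re}\langle XY\rangle.\tag{14}$$

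Let $f_1,f_2$ be an orthonormal basis of a plane $U\subset\mathbb C^n$. Take $X=\alpha(f_1)\alpha(f_2)$ and $Y=\beta(\bar f_1)\beta(\bar f_2)$, each with its mean subtracted. These operators are even, so no string appears.

By Wick's theorem, (14) equals $8(\det\mathsf T_U-\det\mathsf H_U)$, where the subscript denotes compression to $U$. Also $\|\mathcal W\|\le8$. Hence

$$\mathsf H_U\ge2\mathsf T_U\quad\Longrightarrow\quad\mathcal E\ge c\det\mathsf H_U.\tag{15}$$

To construct $U$, choose an odd $m$ between $n/8$ and $n/4$ and a large constant $b$. Set $y=bR/m^2$. For $\ell\le r\le c\ell^2$ we have $R\ge n$ and $y\le1$. Define

$$s(\theta)=\sin\frac\theta2\sin\frac{\theta+y}2,\qquad F(\theta)=\prod_{j=1}^{(m-1)/2}\Big(1-\frac{s(\theta)}{\sin^2(\pi j/m)}\Big)^4=\Big(\frac{\sin m\psi}{m\sin\psi}\Big)^4,$$

where $\sin^2\psi=s$. This $F$ is a trigonometric polynomial of degree $2(m-1)$. Let $U$ correspond to the polynomials

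$$p(z)=\big(\lambda+\mu R(1-z)\big)z^{2(m-1)}F(\theta),\qquad z=e^{i\theta},$$

whose degree is less than $n$. For $|\lambda|^2+|\mu|^2=1$ we have three estimates, with constants independent of $b$.

- On $[0,\pi]$ and $[-\pi,-2y]$, $s\ge|\theta|y/\pi^2$. So $|F|^2\le\min\{1,(bR|\theta|/\pi^2)^{-4}\}$, and the integral of $|p|^2$ over these intervals is at most $C/(bR)$.
- On $[-2y,0]$, $s\ge-y^2/16$, so $|F|\le e^{my}$. Since $Ry=(my)^2/b$, the integral of $|p|^2$ there is at most $Ce^{3my}/R$.
- For imaginary $\theta$, $\mathrm{Re}\,s\le0$, so $|F|\ge1$. Integrating over $1-\frac1{2R}\le z\le1$ gives $\langle f,\mathsf Hf\rangle\ge c/R$.

The first and third estimates give $\mathsf H_U\ge2\mathsf T_U$ for large $b$. All three, with Parseval's identity, give $\mathsf H_U\ge ce^{-3my}$. Since $my\le8br/\ell$, (15) proves the lower bound in Theorem 1(c).

### 5.2 An exact criterion

Let $\kappa_j>0$ be the eigenvalues of $\mathsf T^{-1}\mathsf H$, and define

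$$\Theta=q\sum_j\arctan\kappa_j.\tag{16}$$

This is the continuous argument of $\det\mathsf G$, where $\mathsf G$ is the direct sum of $q$ copies of $\mathsf T+i\mathsf H$.

Let $O$ be the Gaussian operator obtained from $\rho_F$ by multiplying each Majorana operator of $A_2$ by $i$. Up to unitary equivalence [3,5],

$$\rho_F^{T_2}=\frac{e^{-i\pi/4}O+e^{i\pi/4}O^\dagger}{\sqrt2},\qquad[\rho_F]_{\rm even}^{T_2}=\frac{O+O^\dagger}2.\tag{17}$$

**Lemma 2.** *For $\chi\in\{0,\pi/4\}$, the operator $e^{-i\chi}O+e^{i\chi}O^\dagger$ is positive semidefinite if and only if $\Theta\le\pi/2-\chi$.*

*Proof.* Combine mirror sites into complex fermions $\xi_j=(\alpha_j+i\beta_j)/2$. A related folding is used in the continuum in [9]. Direct substitution gives

$$\mathrm{Tr}(O\xi_j\xi_k)=\mathrm{Tr}(O\xi_j^\dagger\xi_k^\dagger)=0,\qquad\mathrm{Tr}(O\xi_j\xi_k^\dagger)=\mathsf G_{jk}.$$

Hence $O=\det\mathsf G\cdot\bigwedge\mathsf Y$ with $\mathsf Y=\mathsf G^{-1}-1$, where $\bigwedge\mathsf Y$ acts on $k$ particles as the $k$-th exterior power of $\mathsf Y$.

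The imaginary part of $\mathsf G$ is positive definite, so that of $\mathsf Y$ is negative definite. The real and imaginary parts of $\mathsf Y$ can therefore be diagonalised by one congruence:

$$\mathsf Y=\mathsf V^\dagger\,\mathrm{diag}(e^{i\phi_j})\,\mathsf V,\qquad-\pi<\phi_j<0.$$

Since $1-\mathsf G=\overline{\mathsf G}$, we have $\sum_j\phi_j=-2\Theta$ modulo $2\pi$. The equality is exact. Indeed, if $\mathsf H$ is replaced by $t\mathsf H$, both sides are continuous in $t\in(0,1]$. Both tend to zero as $t\to0$, because $\mathsf T^{-1}-1>0$.

The exterior power is multiplicative and respects adjoints. So the operator in the lemma is congruent to the diagonal matrix with entries

$$\cos\Big(\Theta-\chi+\sum_{j\in I}\phi_j\Big),$$

where $I$ runs over all subsets of the modes. The angles lie between $-\Theta-\chi$ and $\Theta-\chi$. If $\Theta+\chi\le\pi/2$, all entries are non-negative. Otherwise, add the modes to $I$ one at a time. The angle decreases in steps smaller than $\pi$, so its first value below $-\pi/2$ has a negative cosine. ∎

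### 5.3 Large blocks

In Appendix B we prove that, as $\ell,r\to\infty$ with $\ell^2/r$ tending to a positive finite limit,

$$\Theta-\ell^2/r\longrightarrow0.\tag{18}$$

By (13), $\Theta$ decreases with $R$. So $\Theta>\pi/2$ for all $r\le(2/\pi-\varepsilon)\ell^2$ once $\ell$ is large. By (17) and Lemma 2, $[\rho_F]_{\rm even}$ then has a non-positive partial transpose.

By (3), this state equals $\frac12(\rho_A+P_{A_2}\rho_AP_{A_2})$, a mixture of local unitary images of $\rho_A$. Hence $\rho_A^{T_2}$ is not positive either, which proves Theorem 1(b).

## 6. Free fermions

Without the string, nothing is lost in using Lemma 2. Taking $\chi=\pi/4$ in (17), we obtain at every finite size with even $n$ and $R$

$$\mathcal E_F=0\quad\Longleftrightarrow\quad\Theta\le\pi/4.\tag{19}$$

Thus the positivity of a $4^\ell\times4^\ell$ partial transpose is decided by the phase of one $n\times n$ determinant built from the correlation matrix. Together with (18) and the monotonicity of $\Theta$ in $R$, this places the threshold at

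$$r=\Big(\frac4\pi+o(1)\Big)\ell^2.$$

The constant is the same for the critical Majorana chain and for the half-filled tight-binding chain.

The Proposition and (5) apply to $\rho_F$. The witness of Sec. 5.1 involves only even operators, whose expectation values in $\rho_F$ and $\rho_A$ coincide. This completes the proof of Theorem 2.

## 7. Conclusions

Two blocks of $\ell$ spins in the critical Ising or XX chain are entangled up to a distance of order $\ell^2$ and exactly separable beyond it. Below this scale, $-\ln\mathcal E$ is of order $r/\ell$. The bounds are uniform in $\ell$, so they also hold in the scaling limit, where they show that the negativity vanishes exponentially in the inverse square root of the four-point ratio. For free fermions the threshold is asymptotic to $4\ell^2/\pi$.

We have not found the exact constant for spins. The lower bound $2/\pi$ uses only the even part of the state, and the upper constant given by our proof is far from optimal. The exact decay rate of the spin negativity also remains open. Other points of the critical line $h=1$ need a further idea, since the finite-rank identity (2) is not available there.

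## Appendix A. Proof of Lemma 1

It suffices to treat one copy and the plus sign; the minus sign corresponds to the arc $(-\pi,0)$. Put $F(\theta)=\sum_kh_ke^{ik\theta}$, with $k$ measured from the centre of the block. Then $|k|\le n/2$, and $x-x_i$ acts as $-i\,d/d\theta$. Let

$$w(\theta)=\frac1{1+n^2\sin^2\theta},\qquad N_{jk}=\frac{e^{-2m}}\pi\int_{-\pi}^\pi w(\theta)e^{i(k-j)\theta}d\theta.$$

This matrix is real, symmetric and positive. Summed over the copies, $\mathrm{Tr}N=2qne^{-2m}/\sqrt{1+n^2}\le4e^{-2m}$.

Let $\|F\|_{\rm arc}$ be the norm in $L^2(0,\pi)$. Let $\|F\|_v$ be the $L^2$ norm on the circle with weight $v=w+1_{(0,\pi)}$. Then $\|h\|_+$ is comparable to $\|F\|_{\rm arc}+e^{-m}\|F\|_v$.

The weight varies slowly, in the sense that $v(\theta)\le C(1+n^2s^2)\,v(\theta-s)$. Also, $F'$ is the convolution of $F$ with $n^2k_0(n\,\cdot)$, where $k_0$ is a fixed Schwartz function whose Fourier transform equals $i\xi$ on $[-\frac12,\frac12]$. Minkowski's inequality therefore gives

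$$\|F'\|_v\le C_1n\|F\|_v.\tag{20}$$

Divide $(0,\pi)$ into intervals of length $\lambda=\pi/\lceil\pi e^2C_1n/m\rceil$. On each interval $I$, write $F$ as its Taylor polynomial $T$ of degree less than $m$ plus a remainder. The remainder has $L^2(I)$ norm at most $\lambda^m\|F^{(m)}\|_I/m!$. Its derivative obeys the same bound multiplied by $m/\lambda$.

The $L^2$ Markov inequality [19] states that $\|T'\|_I\le Cm^2\lambda^{-1}\|T\|_I$. Summing over the intervals and iterating (20), we get

$$\|F'\|_{\rm arc}\le\frac{Cm^2}\lambda\Big(\|F\|_{\rm arc}+\frac{(C_1n\lambda)^m}{m!}\|F\|_v\Big)\le Cm(n+m)\big(\|F\|_{\rm arc}+e^{-m}\|F\|_v\big).\tag{21}$$

Inequalities (20) and (21) prove the first part of (6). The second part follows from

$$|F(0)|^2,\ |F(\pi)|^2\le\frac1\pi\|F\|_{\rm arc}^2+2\|F\|_{\rm arc}\|F'\|_{\rm arc}.$$

For $N=0$, use Lagrange interpolation at $n$ points of the arc with spacing $\pi/n$, and average over their common shift. This gives

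$$\max_\theta|F(\theta)|\le e^{Cn}\|F\|_{\rm arc}.\tag{22}$$

Taking $m$ to be a large multiple of $n$ in (21) then yields $K=Cn^2$. ∎

## Appendix B. The limit of the phase

Suppose that $n^2/(4R)\to a\in(0,\infty)$. Since $\ell^2/r=qn^2/(2R)$, we must show that $\sum_j\arctan\kappa_j\to2a$.

Let $\mathcal K_n(z,z')$ be the reproducing kernel of the polynomials of degree less than $n$ in $L^2((0,\pi),d\theta)$, with $z=e^{i\theta}$. By (13), the $\kappa_j$ are the non-zero eigenvalues of $\mathcal K_n$ acting on $L^2([-1,1],z^Rdz)$.

Set $\phi=\theta-\pi/2$ and $s=\sin\theta$. Since $n$ is even, each polynomial can be written uniquely as

$$z^{-(n-1)/2}p(z)=\cos\tfrac\phi2\,P_+(s)+\sin\tfrac\phi2\,P_-(s),\qquad\deg P_\pm<n/2.$$

Its norm is

$$\int_0^\pi|p|^2d\theta=\sum_\pm\int_0^1|P_\pm(s)|^2\Big(\frac{1+s}{1-s}\Big)^{\pm1/2}ds.$$

Both weights are Jacobi weights times a positive analytic function, and both equal 1 at $s=0$. For such weights, the hard-edge theorem of Kuijlaars and Vanlessen [20] states that the reproducing kernels $\mathcal K^\pm$ satisfy, for $u,v>0$,

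$$n^{-2}\mathcal K^\pm\Big(\frac u{n^2},\frac v{n^2}\Big)\to\mathcal B(u,v)=\frac14\int_0^1J_0(\sqrt{\sigma u})J_0(\sqrt{\sigma v})\,d\sigma.\tag{23}$$

Expanding in Legendre polynomials on $[0,\frac12]$ gives, for complex $|s|\le2$,

$$|P_\pm(s)|^2\le Cn^2e^{Cn\sqrt{|s|}}\int_0^{1/2}|P_\pm|^2 .\tag{24}$$

By Vitali's theorem, (23) therefore extends to complex arguments.

For $z=\pm e^{-t}$ we have $s=\pm i\sinh t$. If $t=u/n^2$, the pair $(\cos\frac\phi2,\sin\frac\phi2)$ tends to $(1,\mp1)/\sqrt2$. So $n^{-2}\mathcal K_n$ tends to $\mathcal B(\pm iu,\mp iv)$ for two points on the same side of the origin. For points on opposite sides, $\mathcal K^+$ and $\mathcal K^-$ cancel and the limit is zero.

By (24) and (22),

$$z^R\mathcal K_n(z,z)\le Cn^2e^{-Rt+Cn\sqrt t}\quad(t\le1),\qquad z^R\mathcal K_n(z,z)\le e^{Cn-R}\quad(t\ge1).$$

Since $|\mathcal K_n(z,z')|^2\le\mathcal K_n(z,z)\mathcal K_n(z',z')$, dominated convergence applies to the trace of every power. The limit operator is the direct sum of the two kernels $\mathcal B(\pm iu,\mp iv)$ on $L^2(\mathbb R_+,e^{-u/4a}du)$.

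Each of these is in factorised form by (23). Exchanging the two factors preserves the non-zero spectrum, and Weber's integral gives

$$\frac14\int_0^\infty e^{-u/4a}J_0(\sqrt{\mp iu\sigma})J_0(\sqrt{\pm iu\sigma'})\,du=a\,e^{\pm ia(\sigma-\sigma')}I_0(2a\sqrt{\sigma\sigma'}).$$

The phases are removed by a unitary. So each summand has the non-zero spectrum of the positive operator $\mathcal I_a$ with kernel $aI_0(2a\sqrt{\sigma\sigma'})$ on $L^2(0,1)$. The measures $\sum_j\kappa_j\delta_{\kappa_j}$ have uniformly bounded supports and convergent moments. Hence

$$\sum_j\arctan\kappa_j\to2\,\mathrm{Tr}\arctan\mathcal I_a.$$

Burnol [21] proved that the operator $\mathcal J_a$ with kernel $J_0(2\sqrt{\sigma\sigma'})$ on $L^2(0,a)$ satisfies $\det(1+\mathcal J_a)=e^{a-a^2/2}$. After rescaling to $(0,1)$, the kernel is $aJ_0(2a\sqrt{\sigma\sigma'})$, and the determinant is entire in $a$. Replacing $a$ by $ia$ gives

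$$\det(1+i\mathcal I_a)=e^{ia+a^2/2}.$$

By continuity from $a=0$, $\mathrm{Tr}\arctan\mathcal I_a=a$. This proves (18). ∎
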